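# Convex hypersurfaces in manifolds with a unit Killing field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed, locally strictly convex hypersurface in a Riemannian manifold of dimension at least three with a complete unit Killing field bounds an immersed ball. The ball is embedded if the ambient space has no geodesic loops. In particular, compact surfaces of positive extrinsic curvature in Heisenberg space and in $\widetilde{\mathrm{PSL}}_2(\mathbb R)$ are embedded spheres, which answers a question of Espinar, Gálvez and Rosenberg. We also extend their Hadamard–Stoker theorem from $\mathbb H^2\times\mathbb R$ to $M^n\times\mathbb R$, for every complete simply connected $M$ without conjugate points. Finally, we show that in every space $\mathbb E(\kappa,\tau)$ the complete surfaces of constant positive extrinsic curvature are rotational spheres.

## 1. Introduction

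All objects are smooth, and $\Sigma$ is a connected manifold without boundary of dimension $n\ge2$. An immersion $f:\Sigma^n\to X^{n+1}$ is *locally strictly convex* if its second fundamental form is definite everywhere. We then choose the unit normal $N$ so that $II(v,v)=\langle\bar\nabla_vv,N\rangle$ is positive definite. For $n=2$ the condition says that the extrinsic curvature $K_e=k_1k_2$ is positive. A *geodesic loop* is a nonconstant geodesic segment whose endpoints coincide.

For $\kappa\ne4\tau^2$, let $\mathbb E(\kappa,\tau)$ be the simply connected homogeneous 3-manifold that fibres over the surface of curvature $\kappa$ with bundle curvature $\tau$. The fibres are the orbits of a unit Killing field $\xi$. For $\tau=0$ these spaces are $\mathbb H^2\times\mathbb R$ and $\mathbb S^2\times\mathbb R$. For $\tau\neq0$ they are $\widetilde{\mathrm{PSL}}_2(\mathbb R)$ ($\kappa<0$), Heisenberg space ($\kappa=0$) and the Berger spheres ($\kappa>0$).

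Espinar, Gálvez and Rosenberg [EGR] proved two main theorems.

1. A complete surface with $K_e>0$ in $\mathbb H^2\times\mathbb R$ is a properly embedded sphere or plane bounding a convex domain.
2. A complete surface with constant $K_e>0$ in $\mathbb H^2\times\mathbb R$ or $\mathbb S^2\times\mathbb R$ is a rotational sphere.

They asked what happens when $\tau\ne0$. In particular they asked whether a compact immersed surface with $K_e>0$ in Heisenberg space is an embedded sphere.

### Previous results

*Embeddedness for $\tau\neq0$.* The known theorems need a lower bound on the principal curvatures that depends on the ambient space. The bound $k_i\ge|\tau|$ is used in [EGR2] for compact surfaces in general position. Espinar–de Oliveira [EO] and Espinar–Rosenberg [ER] treat complete surfaces with $k_i>|\tau|$ in Killing submersions over Hadamard surfaces. In Berger spheres, [ER] assumes $k_i\ge|\kappa-4\tau^2|/(4|\tau|)$. Without such bounds, closed hypersurfaces were treated by Alexander [A] in Hadamard manifolds, and by Gromov and Eschenburg [Es] in nonnegative curvature. Neither result applies to Heisenberg space or $\widetilde{\mathrm{PSL}}_2(\mathbb R)$, whose curvature takes both signs.

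*Products.* The first theorem of [EGR] was extended to $M^2\times\mathbb R$, with $M^2$ a Hadamard surface, in [ER]. De Oliveira and Schweitzer [OS] extended it to $\mathbb H^n\times\mathbb R$ and asked about general Hadamard manifolds $M^n$. De Lima [dL] proved it for these, with $n\geq 3$, under the extra assumption that the height function has a critical point.

*Constant curvature.* Gálvez and Mira [GM, Theorem 1.4] proved that for each $k>0$ there is a rotational sphere with $K_e=k$ in $\mathbb E(\kappa,\tau)$, and that every immersed *sphere* with $K_e=k$ is congruent to it. By the Gauss equation and Bonnet's theorem, this classifies complete surfaces when $k>3\tau^2-\kappa$. It leaves open the range $0<k\le3\tau^2-\kappa$ when $\tau\ne0$.

### New results

**Theorem A.** *Let $X^{n+1}$ be a Riemannian manifold with a complete Killing field $\xi$ of length one. Let $f:\Sigma\to X$ be locally strictly convex. Assume that $\Sigma$ is closed, or more generally that it is complete and $II\ge\delta I$ for some $\delta>0$.*

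*Then $\Sigma$ is the boundary of a manifold $\Omega$ homeomorphic to a closed ball, and $f$ extends to an immersion $F:\Omega\to X$ for which $N$ points inward.*

*If $X$ has no geodesic loops, then $F$ is an embedding. Moreover, any two distinct points of $F(\Omega)$ are joined by a geodesic which, apart from its endpoints, lies in the interior of $F(\Omega)$.*

There is no hypothesis on the curvature of $X$.

**Corollary.** *Every closed, locally strictly convex hypersurface immersed in one of the following spaces is embedded and bounds a topological ball:*

* *$\mathbb E(\kappa,\tau)$ with $\kappa\le0$, in particular Heisenberg space and $\widetilde{\mathrm{PSL}}_2(\mathbb R)$;*
* *a simply connected two-step nilpotent Lie group with any left-invariant metric.*

In Berger spheres Theorem A gives an immersed ball. This cannot be improved to embeddedness, since some Berger spheres contain non-embedded spheres of constant $K_e>0$ [GM].

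**Theorem B.** *Let $M^n$ be complete, simply connected and without conjugate points, for example a Hadamard manifold. Let $f:\Sigma\to M\times\mathbb R$ be complete and locally strictly convex. Then $f$ is a proper embedding onto the boundary of a closed convex set, and $\Sigma$ is homeomorphic to $\mathbb S^n$ or $\mathbb R^n$. More precisely, there is an open convex set $D\subset M$ such that one of the following holds.*

1. *$f(\Sigma)$ is a graph over $D$.*
2. *$f(\Sigma)$ is the union of two graphs over $\overline D$ which meet exactly over $\partial D$. The boundary $\partial D$ is smooth, connected and strictly convex, and $D$ contains no complete geodesic.*

This removes de Lima's critical point hypothesis and the sign condition on the curvature of $M$. For $M=\mathbb H^2$ and $\Sigma$ noncompact, the domain in case 2 has exactly one ideal point, which gives the "simple end" of [EGR].

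**Theorem C.** *Let $\Phi:[-1,1]\to(0,\infty)$ be smooth, and let $f:\Sigma\to\mathbb E(\kappa,\tau)$ be an immersed surface with $K_e=\Phi(\langle N,\xi\rangle)$. Assume that $\Sigma$ is complete, or only that the metric $I+III$ is complete, where $III$ is the third fundamental form. Then $\Sigma$ is a sphere.*

*In particular, the complete surfaces of constant positive extrinsic curvature in $\mathbb E(\kappa,\tau)$ are exactly the rotational spheres of [GM].*

We do not settle embeddedness for complete noncompact surfaces with arbitrary $K_e>0$ when $\tau\neq0$.

The proofs of Theorems A and B use only standard facts. The proof of Theorem C uses Labourie's compactness theorem, stated in Section 5, and its last assertion uses the theorem of Gálvez and Mira quoted above.

## 2. The fold

Let $\varphi_t$ be the flow of the unit Killing field $\xi$, and let $f$ be locally strictly convex. Put
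$$\nu=\langle N,\xi\rangle,\qquad T=\xi-\nu N,\qquad \Sigma_\pm=\{\pm\nu>0\},\qquad\Gamma=\{\nu=0\}.$$
The tensor $\bar\nabla\xi$ is skew, and $\bar\nabla_\xi\xi=0$. Hence $\bar\nabla_T\xi=-\nu\bar\nabla_N\xi$ is orthogonal to $N$, and
$$\langle\nabla_vT,v\rangle=\nu\,II(v,v),\qquad d\nu(T)=-II(T,T).\tag{1}$$
In particular $\Gamma$ is a regular level set of $\nu$.

**Lemma 2.1.** *If $\Sigma$ is complete and $II\ge\delta I$ with $\delta>0$, then $\Sigma$ is compact and $\Gamma$ is an $(n-1)$-sphere. Each set $\Sigma_\pm\cup\Gamma$ is homeomorphic to a closed disk with boundary $\Gamma$. Thus $\Sigma$ is homeomorphic to $\mathbb S^n$.*

*Proof.* The zeros of $T$ are the points where $\nu=\pm1$. By (1) they are isolated sources ($\nu=1$) and sinks ($\nu=-1$). Elsewhere, the derivative of $\arccos\nu$ along $T/|T|$ is $II(T,T)/|T|^2\ge\delta$. So every nonconstant orbit of $T$ has length at most $\pi/\delta$. By completeness it runs from a source to a sink.

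The complement of the sinks is connected, since $n\ge2$. It is the disjoint union of the basins of the sources, which are open. Hence there is exactly one source, and likewise exactly one sink. Every point is within distance $\pi/\delta$ of the source, so $\Sigma$ is compact.

Each nonconstant orbit crosses $\Gamma$ exactly once and transversally, and does the same with a small sphere about the source. Thus $\Gamma$ is a sphere, and the flow identifies each $\Sigma_\pm\cup\Gamma$ with the cone over $\Gamma$. ∎

**Normal form along $\Gamma$.** This is local and needs no completeness. Let $p_0\in\Gamma$. Choose coordinates $(y,r,t)\in\mathbb R^{n-1}\times\mathbb R\times\mathbb R$ near $f(p_0)$ in which $\xi=\partial_t$, a neighbourhood of $p_0$ is a graph $r=G(y,t)$, and $N$ points into $\{r>G\}$.

Then $\nu$ is a positive multiple of $-G_t$, so (1) gives $G_{tt}>0$ on $\Gamma$. By the Morse lemma with parameters,
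$$G(y,t)=G_0(y)+\sigma^2,\qquad \sigma=\sigma(y,t),\quad \sigma_t>0.\tag{2}$$
In the coordinates $(y,\sigma)$ on $\Sigma$ we have $\Sigma_+=\{\sigma<0\}$. Define
$$j(y,\sigma)=(y,-\sigma),\qquad w(y,\sigma)=t(y,-\sigma)-t(y,\sigma).$$
Then $w_\sigma<0$, $w\circ j=-w$, and
$$f(j(p))=\varphi_{w(p)}f(p).\tag{3}$$
For $p\notin\Gamma$, the point $j(p)$ is the only other point near $p_0$ whose image lies on the short orbit segment through $f(p)$. So the germs of $j$ and $w$ along $\Gamma$ do not depend on the coordinates.

## 3. Proof of Theorem A

We extend $j$ and $w$ to all of $\Sigma_+$ and fill $\Sigma$ with the resulting orbit segments. Geometrically, we slide $\Sigma_+$ along $\xi$ through $\Sigma_-$. This replaces the inward parallel contraction of Gromov and Eschenburg [Es], which needs nonnegative curvature.

### The space of chords

Let
$$Z=\{(p,q,t)\in\Sigma_+\times\Sigma_-\times\mathbb R:\ \varphi_tf(p)=f(q)\},$$
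and denote the three projections by $P$, $Q$ and $w$. Since $\xi$ is transverse to $f$ on $\Sigma_\pm$, the set $Z$ is an $n$-manifold, and $P$ and $Q$ are local diffeomorphisms. Give $Z$ the metric pulled back by $P$. Differentiating the defining equation and pairing with $N(q)$ gives
$$|dw|\le1/|\nu\circ Q|.\tag{4}$$

**Lemma 3.1.**

(a) *Every critical point of $w$ on $Z$ is a nondegenerate local maximum.*

(b) *If $P(z_1)=P(z_2)$, there are points $z_i'$ arbitrarily close to $z_i$ such that $P(z_1')=P(z_2')$ and $w(z_i')<w(z_i)$ for $i=1,2$. The same holds for $Q$.*

*Proof.* Let $p\notin\Gamma$ and $0\ne v\in T_p\Sigma$. Let $\gamma$ be the geodesic of $X$ with $\gamma'(0)=df(v)$. Near $s=0$ we can write uniquely
$$\gamma(s)=\varphi_{h(s)}f(c_v(s)),\qquad c_v(0)=p,\quad h(0)=0.$$
Then $h'(0)=0$ and $c_v'(0)=v$. The normal component of the geodesic equation at $s=0$ is
$$h''(0)\,\nu(p)+II(v,v)=0.\tag{5}$$
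Thus $h''(0)<0$ if $p\in\Sigma_+$, and $h''(0)>0$ if $p\in\Sigma_-$.

Now let $z=(p,q,t)\in Z$. Let $\tilde c$ be the $P$-lift of $c_v$ through $z$, and put $g=w\circ\tilde c$. Then
$$\varphi_t\gamma(s)=\varphi_{t+h(s)-g(s)}\,f\big(Q\tilde c(s)\big).$$
If $g'(0)=0$, the geodesic $\varphi_t\gamma$ is tangent to $f$ at $q$, and (5) at $q$ gives $(h-g)''(0)>0$. Therefore
$$g'(0)=0\quad\Longrightarrow\quad g''(0)<h''(0)<0.\tag{6}$$
This proves (a).

For (b), regard $dw_{z_1}$ and $dw_{z_2}$ as covectors at $p=P(z_i)$. If they are linearly independent, choose $v$ on which both are negative. If they are dependent, choose $v\neq0$ on which both vanish, which is possible because $n\ge2$.

The curve $c_v$ depends only on $p$ and $v$. In either case, using (6) in the second, $w$ decreases along both of its lifts for small $s>0$. This proves (b) for $P$. Replacing $\xi$ by $-\xi$ exchanges $P$ and $Q$ and preserves $w$. ∎

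### Continuation of the level sets

By Lemma 2.1, $\Sigma$ is compact, and $\Gamma$ and $\Sigma_\pm$ are connected. The normal form gives a $j$-invariant collar $\mathcal C\cong\Gamma\times(-2\varepsilon,2\varepsilon)$ whose second coordinate is $w$. For $0<t<2\varepsilon$, the set
$$C_t=\{(p,j(p),t):\ p\in\mathcal C,\ w(p)=t\}$$
is a compact connected component of a level set of $w$ in $Z$, and it contains no critical point.

Continue this family by the flow of $\nabla w/|\nabla w|^2$. Let $b\in[2\varepsilon,\infty]$ be maximal such that

* the flow defines $C_t$ for all $t<b$, and
* $P$ and $Q$ are both injective on the open set $A_b=\bigcup_{0<t<b}C_t$.

The sets $K_\pm=\Sigma_\pm\setminus\{p\in\mathcal C:|w(p)|<\varepsilon\}$ are compact. By injectivity,
$$P(C_t)\subset K_+,\qquad Q(C_t)\subset K_-\qquad(\varepsilon\le t<b).\tag{7}$$
By (4), there is a constant $L$ such that $|dw|\le L$ on these levels.

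**Step 1: $b<\infty$.** Suppose $b=\infty$, and choose $z_m\in C_{\varepsilon+2m+1}$ for $m\ge0$. Every path in $\Sigma$ of length less than $1/L$ starting at $P(z_m)$ lifts to a path starting at $z_m$. Indeed, $w$ varies by less than $1$ along any partial lift, so that lift stays in the compact set $\bigcup_{|t-w(z_m)|\le1}C_t$.

Hence the open ball of radius $1/L$ about $P(z_m)$ lies in $P\big(\bigcup_{|t-w(z_m)|<1}C_t\big)$. By injectivity these balls are pairwise disjoint. This contradicts the compactness of $\Sigma$.

**Step 2: the levels reach a critical point.** By (7) and Step 1, the closure $E$ of $\bigcup_{\varepsilon\le t<b}C_t$ in $Z$ is compact. Suppose that $E$ contains no critical point of $w$. Then the flow defines $C_t$ for $t<b+\eta$, for some $\eta>0$.

The map $P$ is injective on $A_b\cup C_b$. Otherwise Lemma 3.1(b), applied in the open set $A_{b+\eta}$, would give two distinct points of $A_b$ with the same image.

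A local diffeomorphism that is injective on a compact set is injective on a neighbourhood of it. Apply this to $\bigcup_{\varepsilon/2\le t\le b}C_t$. Since $P(A_{\varepsilon/2})$ has positive distance from $K_+\supset P(C_b)$, it follows that $P$ is injective on $A_{b+\eta'}$ for some $\eta'>0$. The same holds for $Q$. This contradicts the maximality of $b$.

**Step 3: the chords cover both halves.** Let $z^*\in E$ be a critical point. Then $w(z^*)=b$, and $z^*$ is a nondegenerate maximum by Lemma 3.1(a). For $t$ slightly less than $b$, the level $\{w=t\}$ has a component that is a small sphere about $z^*$. One of these spheres meets the corresponding $C_t$, because $z^*\in E$, and hence equals it. The flow gives the same equality for all larger $t<b$.

Thus $A^*=A_b\cup\{z^*\}$ is open in $Z$. The local diffeomorphism $P$ is injective on $A^*\setminus\{z^*\}$, hence on $A^*$. The set $P(A^*)\cup\Gamma$ is compact, so $P(A^*)$ is open and closed in $\Sigma_+$. Therefore $P:A^*\to\Sigma_+$ is a diffeomorphism, and so is $Q:A^*\to\Sigma_-$.

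We have now extended $j$ to a diffeomorphism $\Sigma_+\to\Sigma_-$, and $w$ to a positive function on $\Sigma_+$, so that (3) holds.

### The ball

Set
$$\Omega=\{(p,t):\ p\in\Sigma_+\cup\Gamma,\ 0\le t\le w(p)\},\qquad F(p,t)=\varphi_tf(p).$$
The function $w$ is positive inside the disk $\Sigma_+\cup\Gamma$ and zero on its boundary. So $\Omega$ is homeomorphic to a closed ball.

Away from $\Gamma\times\{0\}$, the set $\Omega$ is a smooth manifold with boundary and $F$ is an immersion. Near a point of $\Gamma\times\{0\}$, (2) shows that $F$ is a homeomorphism onto a relatively open subset of $\{r\ge G(y,t)\}$. We use this to define the smooth structure there. The assignments $(p,0)\mapsto p$ and $(p,w(p))\mapsto j(p)$ identify $\partial\Omega$ with $\Sigma$. Then $F$ is an immersion extending $f$, and $N$ points inward.

The last step follows an argument used in [ER, §2]. Give $\Omega$ the pulled-back metric. Near a boundary point, let $d$ be the signed distance to the boundary, negative inside. The function $d+d^2$ has positive definite Hessian there. Hence short ambient geodesics between nearby points of $\Omega$ stay in its interior, except possibly at their endpoints.

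It follows that a shortest path in the compact space $\Omega$ between distinct points $x,x'$ is a geodesic, and lies in the interior except possibly at its endpoints. If $F(x)=F(x')$, its image is a geodesic loop of $X$. This proves Theorem A. ∎

### Proof of the Corollary

Both kinds of spaces are homogeneous. So it suffices to exhibit a unit Killing field and to exclude geodesic loops at one point.

For $\kappa\le0$, the space $\mathbb E(\kappa,\tau)$ has global cylindrical coordinates in which $\xi=\partial_z$ and the metric is
$$\lambda^2(dr^2+r^2d\theta^2)+(dz-\tau\lambda r^2d\theta)^2,\qquad\lambda=(1+\kappa r^2/4)^{-1}.$$
Along a geodesic from the origin, the quantity $e=z'-\tau\lambda r^2\theta'$ is constant, and the angular momentum $\lambda^2r^2\theta'-\tau\lambda r^2e$ vanishes. Hence $z'=e(1+\tau^2r^2)$. If $e\ne0$, then $z$ is strictly monotone. If $e=0$, the geodesic is horizontal and projects to a nonconstant geodesic of $\mathbb R^2$ or $\mathbb H^2$. In neither case does it return to the origin.

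For a two-step nilpotent group, write the Lie algebra as an orthogonal sum $\mathfrak v\oplus\mathfrak z$, where $\mathfrak z$ is the centre. A unit vector of $\mathfrak z$ defines a bi-invariant field, which is a complete unit Killing field. The group exponential is a diffeomorphism. The geodesic $\exp(V(s)+W(s))$ from the identity with initial velocity $V_0+W_0$ satisfies [Eb]
$$V''=JV',\qquad W'=W_0+\tfrac12[V,V'],$$
where the skew map $J$ is defined by $\langle Jv,v'\rangle=\langle W_0,[v,v']\rangle$. Thus $|V'|=|V_0|$ and $JV=V'-V_0$, so
$$\langle W',W_0\rangle=|W_0|^2+\tfrac12\langle V'-V_0,V'\rangle\ge|W_0|^2.$$
If $W_0\ne0$, this excludes a loop. If $W_0=0$, then $V(s)=sV_0$, which also excludes one. ∎

## 4. Proof of Theorem B

Any two points of $M$ are joined by a unique geodesic segment, which depends smoothly on its endpoints. The same holds in $M\times\mathbb R$. Convexity refers to these segments. A nonempty open convex set $D\subset M$ is star-shaped in normal coordinates, so it is homeomorphic to $\mathbb R^n$. It also satisfies
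$$x\in D,\ y\in\overline D\quad\Longrightarrow\quad[x,y)\subset D.\tag{8}$$
To see this, let $m\in(x,y)$ and take $y_i\in D$ with $y_i\to y$. Prolonging the segments from $y_i$ through $m$ gives points $x_i\to x$ with $m\in[x_i,y_i]$.

Write $f=(\pi,u)$ with $\pi:\Sigma\to M$ and $u:\Sigma\to\mathbb R$, and take $\xi=\partial_t$. The map $\pi$ is a local diffeomorphism on $\Sigma_\pm$. If $c$ is a lift there of a geodesic $\gamma$ of $M$, then
$$(u\circ c)'=-\frac{\langle\gamma',N\rangle}{\nu},\qquad(u\circ c)''=\frac{II(c',c')}{\nu}.\tag{9}$$
So $u$ is strictly convex along such lifts in $\Sigma_+$, and strictly concave in $\Sigma_-$.

In the normal form (2) at $p\in\Gamma$, take $(y,r)$ to be coordinates on $M$. Then $\pi$ maps each closed half-neighbourhood of $p$ homeomorphically onto a half-neighbourhood $H_p=\{r\ge G_0(y)\}$ of $\pi(p)$. Write $\partial H_p=\{r=G_0(y)\}$.

The cylinder $\partial H_p\times\mathbb R$ is tangent to $\Sigma$ along $\Gamma$, so their second fundamental forms agree on $T\Gamma$. Hence $\partial H_p$ is strictly convex, with inward normal $N$. In particular, a geodesic that reaches $\partial H_p$ from within $H_p$ crosses it transversally.

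**Lemma 4.1.** *Let $U$ be a component of $\Sigma_+$, with closure $\overline U$ in $\Sigma$.*

(a) *The map $\pi$ is a diffeomorphism from $U$ onto an open convex set.*

(b) *For compact $K\subset M$ and $C\in\mathbb R$, the set $\{p\in\overline U:\pi(p)\in K,\ u(p)\le C\}$ is compact.*

(c) *If $p\in\overline U\cap\Gamma$, then $\pi(p)\notin\pi(U)$, and $\pi(U)$ coincides with $\operatorname{int}H_p$ near $\pi(p)$. The map $\pi$ is injective on $\overline U$.*

*The same holds for components of $\Sigma_-$, with $-u$ in place of $u$.*

*Proof.* Fix $o\in U$. Let $U'$ be the set of $p\in U$ such that the segment from $\pi(o)$ to $\pi(p)$ lifts to a path $c_p:[0,1]\to U$ from $o$ to $p$. The set $U'$ is open and contains $o$, and $\pi$ is injective on it.

Suppose that $p\in U'$, $\pi(p)\in K$ and $u(p)\le C$. The function $u\circ c_p$ is convex, its initial value is fixed, and its initial slope is bounded in terms of $K$. So its total variation, and hence the length of $c_p$, is bounded in terms of $K$ and $C$.

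Let $p_i\in U'$ converge to $p\in U$. By completeness and the length bound, the paths $c_{p_i}$, reparametrized with constant speed, subconverge to a path in $\overline U$ from $o$ to $p$. Its projection traverses $[\pi(o),\pi(p)]$ monotonically. Since $\pi$ is locally injective on $\overline U$, the path is a reparametrized lift of this segment. It cannot pass through a point $q\in\Gamma$, because the segment would then leave $H_q$. So $p\in U'$.

Thus $U'=U$. Since $o$ was arbitrary, (a) follows. The length bound and completeness give (b).

Let $p\in\overline U\cap\Gamma$. Then $\operatorname{int}H_p\subset\pi(U)$. If $\pi(p)$ belonged to $\pi(U)$, nearby points of $\operatorname{int}H_p$ would have two preimages in $U$, contrary to (a). The same applies to nearby points of $\Gamma$, so $\partial H_p$ misses $\pi(U)$.

A point of $\pi(U)\setminus H_p$ close to $\pi(p)$ could be joined to $\operatorname{int}H_p$ by a short segment crossing $\partial H_p$, contrary to convexity. This proves the local description. Consequently $(\pi|_U)^{-1}(x)\to p$ as $x\to\pi(p)$ in $\pi(U)$, which gives injectivity on $\overline U$. ∎

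**The case $\Gamma=\emptyset$.** After a reflection of $\mathbb R$ we have $\Sigma=\Sigma_+$. By Lemma 4.1, $f$ parametrizes the graph of a strictly convex function on an open convex set $D$, and this function tends to $+\infty$ at each point of $\partial D$. The graph is therefore properly embedded, and it bounds its closed convex epigraph. This is case 1.

**The case $\Gamma\neq\emptyset$.** Let $\Gamma_0$ be a component of $\Gamma$, and let $U_\pm$ be the adjacent components of $\Sigma_\pm$. They are graphs of functions $u_\pm$ over open convex sets $D_\pm$. Put
$$B=\pi(\Gamma_0),\qquad w=u_--u_+\ \text{ on }D_+\cap D_-,\qquad D=\{w>0\}.$$
The function $w$ is strictly concave, so $D$ is open and convex. By (2) and Lemma 4.1(c), the sets $D$, $D_+$ and $D_-$ all coincide with $\operatorname{int}H_p$ near $\pi(p)$ for $p\in\Gamma_0$, and $w$ tends to $0$ on $B$. In particular $B\subset\partial D$ and $B\cap D_\pm=\emptyset$.

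The set $B$ is closed in $M$. Indeed, a sequence in $\Gamma_0$ with convergent projection has a subsequence on which $u$ is bounded above or bounded below. Lemma 4.1(b) then applies to $U_+$ or to $U_-$.

*Claim: $\partial D=B$.* Call a unit vector $v$ based in $D$ *good* if its geodesic $\gamma_v$ leaves $D$ in finite time, with first exit point in $B$. Such an exit is transversal. So goodness is an open condition, and the exit time is continuous on good vectors. Let
$$\mathcal N=\{v:\ v\text{ is a unit vector based in }D,\ dw(v)\le0\}.$$
The projection $\mathcal N\to D$ is proper and onto. Its fibres are hemispheres or spheres, which are connected because $n\geq2$. Hence $\mathcal N$ is connected. It contains a good vector, since $w$ must decrease somewhere along a segment from $D$ to $B$.

The good vectors are also closed in $\mathcal N$. Let good vectors $v_i$ converge to $v\in\mathcal N$. Strict concavity gives $(w\circ\gamma_v)'(s_0)<0$ for a small $s_0>0$. So $(w\circ\gamma_{v_i})'(s_0)$ is bounded above by a negative constant for large $i$. As $w\circ\gamma_{v_i}$ is positive and concave until the exit time, the exit times are bounded. Since $B$ is closed, $\gamma_v$ meets $B$. By (8), $v$ is good. Thus every vector of $\mathcal N$ is good.

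Now let $y\in\partial D$, and let $\gamma:[0,\ell]\to M$ be a unit speed segment from a point of $D$ to $y$. By (8), $\gamma([0,\ell))\subset D$. If $(w\circ\gamma)'\le0$ somewhere, then $y\in B$.

Suppose instead that $(w\circ\gamma)'>0$ throughout. Then $y\notin D_+\cap D_-$, since otherwise $w(y)>0$. By symmetry assume $y\notin D_+$. Along $\gamma$ the function $u_+$ is bounded above, because $u_+<u_-$ and $u_-$ is concave. By Lemma 4.1(b) and (c), the lift of $\gamma$ to $U_+$ converges to a point $p\in\Gamma$, and $\gamma$ reaches $\partial H_p$ from within. Hence $\langle\gamma'(\ell),N(p)\rangle<0$, and (9) gives $(u_+\circ\gamma)'\to+\infty$. Since $(u_-\circ\gamma)'$ is decreasing, $(w\circ\gamma)'\to-\infty$. This contradiction proves the claim.

*Embeddedness and convexity.* The boundary of $D$ misses the connected sets $D_\pm$, so $D=D_+=D_-$. Lemma 4.1(c) then gives $\overline{U_\pm}=U_\pm\cup\Gamma_0$. Thus $U_+\cup\Gamma_0\cup U_-$ is open and closed, and equals $\Sigma$.

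The map $f$ is injective by Lemma 4.1(c) and the inequality $w>0$ on $D$. It is proper by Lemma 4.1(b). The functions $u_\pm$ extend continuously to $\overline D$, and $f(\Sigma)$ is the boundary of the closed convex set
$$\{(x,t):\ x\in\overline D,\ u_+(x)\le t\le u_-(x)\}.$$
There is no positive strictly concave function on $\mathbb R$, so $D$ contains no complete geodesic. This is case 2.

*Topology.* If $w$ has a critical point, all unit vectors there are good. Then $\overline D$ and $\Sigma$ are compact, and $\Sigma$ is a sphere by Lemma 2.1.

Suppose that $w$ has no critical point. In the coordinates (2), $w$ is odd in $\sigma$ with $w_\sigma\neq0$. So $w^2$ is a smooth function of $y$ and $\sigma^2=r-G_0(y)$, with nonzero differential on $B$. Thus $\nabla w/|\nabla w|$ extends to a smooth unit field on $\overline D$ that points inward along $B$.

Its forward orbits exist for all time. Along backward orbits $|\nabla w|$ increases, by concavity, so they reach $B$ in finite time. Hence $\overline D\cong B\times[0,\infty)$. As $\Sigma$ is the double of $\overline D$, we obtain
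$$\Sigma\cong B\times\mathbb R\cong D\cong\mathbb R^n.\qquad∎$$

## 5. Proof of Theorem C

The main point is to bound $II$. If it were unbounded, the surface would collapse onto a complete geodesic along a sequence of points. Its smaller radius of curvature, suitably normalized, would then converge to a positive solution of a linear equation on $\mathbb R^2$. We first show that no such solution exists.

**Lemma 5.1.** *Let $\tau,\alpha\in\mathbb R$, and let $c(\vartheta)>\tau^2$ be smooth, even and $2\pi$-periodic. Put $\beta=\alpha\sin\vartheta\cos\vartheta$ and $V=c-\alpha\cos^2\vartheta$. Then the equation*
$$\rho_{xx}+2\tau\rho_{x\vartheta}+(c\rho)_{\vartheta\vartheta}-(\beta\rho)_\vartheta+V\rho=0\tag{10}$$
*has no positive solution on $\mathbb R^2$.*

*Proof.* Since $\beta/c$ is odd and periodic, the function $m=\exp\int_0^\vartheta\beta/c$ is even and periodic. The operator
$$\mathcal Lg=cg''+\beta g'+Vg=\frac cm\,(mg')'+Vg$$
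is self-adjoint on the circle for the measure $(m/c)\,d\vartheta$. Its largest eigenvalue $\Lambda$ is simple and has a positive eigenfunction $\eta$. By simplicity, $\eta$ is even. Direct substitution gives
$$\mathcal L(\sin\vartheta)=0.$$
As $\sin\vartheta$ changes sign, we conclude that $\Lambda>0$.

Put
$$\zeta=m\eta/c,\qquad\mu=\eta\zeta,\qquad R=\int_0^\vartheta\eta\zeta'.$$
The function $\eta\zeta'$ is odd and periodic, so $R$ is periodic.

Suppose that $\rho=\zeta v$ is a positive solution. Then $(c\rho)_\vartheta-\beta\rho=m\eta v_\vartheta+m\eta'v$. Therefore
$$\eta\big((c\rho)_{\vartheta\vartheta}-(\beta\rho)_\vartheta+V\rho\big)=(c\mu v_\vartheta)_\vartheta+\Lambda\mu v,$$
while
$$\eta(\rho_{xx}+2\tau\rho_{x\vartheta})=\mu(v_{xx}+2\tau v_{x\vartheta})+2\tau R'v_x.$$
Adding these identities gives, in the coordinates $(x,\vartheta)$,
$$\operatorname{div}(\mathcal A\nabla v)+\Lambda\mu v=0,\qquad
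\mathcal A=\begin{pmatrix}\mu&2\tau(\mu-R)\\2\tau R&c\mu\end{pmatrix}.$$
The matrix $\mathcal A$ is bounded. Its symmetric part is $\mu\left(\begin{smallmatrix}1&\tau\\\tau&c\end{smallmatrix}\right)$, which is uniformly positive definite.

Use the classical test function $\psi^2/v$, with $\psi$ compactly supported. Integration by parts and Young's inequality give
$$\Lambda\int\mu\psi^2=\int\Big(2\psi\langle\mathcal A\nabla\log v,\nabla\psi\rangle-\psi^2\langle\mathcal A\nabla\log v,\nabla\log v\rangle\Big)\le C\int|\nabla\psi|^2.$$
Take $\psi=\psi_0(\cdot/r)$ with $\psi_0\ne0$, and let $r\to\infty$. The right side stays constant and the left side tends to infinity, a contradiction. ∎

We use the following theorem of Labourie [L], in the form given in [S1, Theorems 1.1.1 and 1.1.2]. Smith [S2] used it to classify the surfaces of constant positive extrinsic curvature with $I+III$ complete in space forms. The *Gauss lift* of a surface is its unit normal, viewed as an immersion into the unit tangent bundle.

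**Labourie's theorem.** *Let $X$ be a complete oriented Riemannian 3-manifold, and let $k$ be a smooth positive function on its unit tangent bundle. Let $f_i:(\Sigma_i,p_i)\to X$ be locally strictly convex, with $K_e=k\circ N$ and $I+III$ complete. Suppose that the points $f_i(p_i)$ lie in a compact set. Then a subsequence of the Gauss lifts converges in the smooth pointed Cheeger–Gromov sense. The limit is either the Gauss lift of an immersion or a covering of the unit normal bundle of a complete geodesic.*

We also need the basic equations in $\mathbb E(\kappa,\tau)$, for which see [D]. Put $a=4\tau^2-\kappa$. Let $S$ be the shape operator and $K_\Sigma$ the intrinsic curvature. Then $\bar\nabla_v\xi=\tau\,v\times\xi$, and the Gauss and Codazzi equations are
$$K_\Sigma=K_e+\tau^2-a\nu^2,\tag{11}$$
$$(\nabla_vS)v'-(\nabla_{v'}S)v=-a\nu\big(\langle v',T\rangle v-\langle v,T\rangle v'\big).\tag{12}$$

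**Proposition 5.2.** *Under the hypotheses of Theorem C, the principal curvatures $k_1\ge k_2>0$ are bounded above.*

*Proof.* Suppose that $k_1(p_i)\to\infty$. Compose $f$ with isometries that preserve $\xi$ and the orientation and move $f(p_i)$ to a fixed point. Labourie's theorem applies. The limit cannot be the Gauss lift of an immersion, since $k_1(p_i)$ would then converge.

So the limit covers the unit normal bundle of a complete unit speed geodesic $\gamma$. Its universal cover is parametrized by
$$(x,\theta)\longmapsto\cos\theta\,e_1(x)+\sin\theta\,e_2(x),\qquad(x,\theta)\in\mathbb R^2,\tag{13}$$
where $e_1,e_2$ are parallel orthonormal normal fields along $\gamma(x)$. Pulling back, we obtain immersions of disks exhausting $\mathbb R^2$ whose Gauss lifts converge to (13). We omit the index $i$. All convergence below is in $C^\infty_{\rm loc}(\mathbb R^2)$.

*Convergence of the frame.* We have $I\to dx^2$ and $III\to d\theta^2$. The eigenvalues $1/(1+k_1^2)$ and $1/(1+k_2^2)$ of $I$ relative to $I+III$ tend to $0$ and $1$. They stay apart, so the principal directions converge smoothly.

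Let $E_1,E_2$ be unit principal vectors, and set
$$\rho=1/k_1,\qquad k=\Phi(\nu),\qquad Y_1=\rho E_1,\qquad Y_2=E_2.$$
Then $k_2=k\rho$, $III(Y_1,Y_1)=1$ and $I(Y_2,Y_2)=1$. With suitable choices of sign,
$$Y_1\to\partial_\theta,\qquad Y_2\to\partial_x,\qquad\rho=II(Y_1,Y_1)\to0.$$
The functions $\nu$, $T_1=\langle\xi,E_1\rangle=-\langle\xi,\bar\nabla_{Y_1}N\rangle$ and $T_2=\langle\xi,E_2\rangle$ also converge smoothly.

Since $\bar\nabla_{\gamma'}\xi=\tau\gamma'\times\xi$, the component of $\xi$ normal to $\gamma$ has constant length $b\in[0,1]$. It rotates with constant angular speed $|\tau|$ relative to a parallel frame. So we may choose $e_1,e_2$ such that
$$\nu\to b\cos(\theta+\tau x),\qquad T_1\to b\sin(\theta+\tau x).\tag{14}$$

*An equation for $\rho$.* Let $\omega=\langle\nabla E_1,E_2\rangle$. The two components of (12) are
$$(k_1-k_2)\,\omega(E_1)=E_2k_1-a\nu T_2,\qquad(k_1-k_2)\,\omega(E_2)=E_1k_2-a\nu T_1.$$
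Equivalently,
$$\omega(Y_1)=-\frac{Y_2\rho+a\nu T_2\rho^2}{1-k\rho^2},\qquad
\omega(Y_2)=\frac{Y_1(k\rho)-a\nu T_1\rho}{1-k\rho^2}.\tag{15}$$
The structure equation $d\omega(E_1,E_2)=-K_\Sigma$ and (11) give
$$Y_1\omega(Y_2)-Y_2\omega(Y_1)-\omega([Y_1,Y_2])+(k+\tau^2-a\nu^2)\rho=0.\tag{16}$$

Expand $[Y_1,Y_2]$ in the frame $Y_1,Y_2$. Its coefficients tend to zero. Substitute (15) into (16), and regard $(1-k\rho^2)^{-1}$ and $a\nu T_2\rho$ as known coefficients, which tend to $1$ and $0$. Then (16) is a homogeneous linear second order equation for the positive function $\rho$. Its coefficients converge smoothly to those of the elliptic equation
$$\rho_{xx}+(k\rho)_{\theta\theta}-a(\nu T_1\rho)_\theta+(k+\tau^2-a\nu^2)\rho=0,\tag{17}$$
where $\nu$, $T_1$ and $k=\Phi(\nu)$ now denote the limits given by (14).

By the Harnack inequality and interior Schauder estimates, the functions $\rho/\rho(0,0)$ subconverge to a positive solution of (17) on $\mathbb R^2$. The change of variable $\vartheta=\theta+\tau x$ turns (17) into (10), with
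$$c(\vartheta)=\Phi(b\cos\vartheta)+\tau^2,\qquad\alpha=ab^2.$$
This contradicts Lemma 5.1. ∎

*End of the proof of Theorem C.* By Proposition 5.2, $k_1\le C$ for some constant $C$. Hence $III\le C^2I$, so $I$ is complete. Also $k_2\ge(\min\Phi)/C>0$. By Lemma 2.1, $\Sigma$ is a sphere. If $\Phi$ is constant, [GM, Theorem 1.4] identifies it with the rotational sphere of that extrinsic curvature. ∎
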